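\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\msIII}{\mathscr{I}}
\newcommand{\msGGG}{\mathscr{G}}
\newcommand{\trank}{\mathrm{trank}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Typical ranks for balanced $3$-tensors and real zeros of bilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $3\le m\le n$, $p\le (m-1)(n-1)+1$ and $\rho=mnp/(m+n+p-2)$.
We show that the typical ranks of $\RRR^{m\times n\times p}$ lie between
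$\lceil\rho\rceil$ and $\lceil\rho+\eta\rceil$ whenever an explicit number $\eta$ is at most $1$.
If $n/m$ is bounded and $m$ is large, this applies to a positive proportion of all values of $p$.
For these sizes there are at most two typical ranks, and for most of them $\lceil\rho\rceil$ is the only one.
The proof constructs a bilinear map with about $mn$ real zeros which span a small space,
and deforms it until the zeros become linearly independent.
\end{abstract}

\section{Introduction}

The rank of a tensor in $\RRR^{m\times n\times p}=\RRR^m\otimes\RRR^n\otimes\RRR^p$ is the least number of
tensors $a\otimes b\otimes c$ of which it is the sum.
An integer is a typical rank if it is the rank of every tensor in some nonempty open set.
We write $\trank(m,n,p)$ for the set of typical ranks.
This set is an interval of integers, and its least element is the generic rank over $\CCC$
\cite{Friedland,BBO}. The problem is to determine the interval, and in particular to decide when it is a single integer.

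The case $m=2$ is treated in \cite{tBK}. Let $3\le m\le n$ and put
$$c=(m-1)(n-1)+1.$$
For $(m-1)n<p$ the only typical rank is $\min\{p,mn\}$ \cite{tenBerge}.
Sumi, Miyazaki and Sakata \cite{SMS} settled the whole range $c<p\le mn$.
There $\trank(m,n,p)$ is $\{p,p+1\}$ if a nonsingular bilinear map
$\RRR^m\times\RRR^n\to\RRR^{mn-p}$ exists, and $\{p\}$ if not.
They also proved that $\trank(m,n,c)\subset\{c,c+1\}$, and studied this size further in \cite{SMS2}.
Breiding, Eggleston and Rosana \cite{BER} gave geometric proofs of the results of \cite{SMS} by means of
linear sections of the Segre variety.
These results concern the last $m+n-1$ values of $p\le mn$, where a typical rank is $p$ or $p+1$.

Suppose now that $p\le c$, which is the balanced range when $p\ge n$. Counting parameters shows that every typical rank is at least
$$\rho=\frac{mnp}{m+n+p-2}.$$
The generic rank over $\CCC$ is conjectured to be $\lceil\rho\rceil$, with Strassen's sizes $3\times n\times n$, $n$ odd, as the exceptions
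\cite{Strassen,Lickteig,AOP,Friedland}.
Much less is known over $\RRR$ for $p<c$.
The results of \cite{SMS} in this range assume that $\RRR^{m\times n\times c}$ has a unique typical rank.
In general, every real rank is at most twice the generic rank \cite{BT}, and
Buczy\'nski and Micha{\l}ek \cite{BM} recently proved that the maximal rank of $n\times n\times n$ tensors is
$n^2/3+O(n^{3/2})$. Bounds of this kind do not limit the number of typical ranks by a constant.
Our first theorem has an error of at most one.

\begin{thm}\label{thm:main0}
Let $3\le m\le n$ and $1\le p\le c$. Put $h=c+1-p$ and
$$\eta=200\,\frac{\sqrt h}{m}\,\log_2\frac{4n}{\sqrt h},$$
and suppose that $\eta\le 1$. Then every typical rank of $\RRR^{m\times n\times p}$ lies between
$\lceil\rho\rceil$ and $\lceil\rho+\eta\rceil$. In particular, the following hold.
\begin{enumerate}
\item $\trank(m,n,p)\subset\{\lceil\rho\rceil,\lceil\rho\rceil+1\}$.
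\item If $\lceil\rho\rceil-\rho\ge\eta$, then $\trank(m,n,p)=\{\lceil\rho\rceil\}$.
\end{enumerate}
\end{thm}

Thus plural typical ranks can occur in this range only when $\rho$ is an integer or lies just below one.
When $m$ and $n$ are comparable, the theorem determines the typical ranks for a positive proportion of all $p\le mn$.

\begin{thm}\label{thm:main1}
For $\mu\ge1$ and $\delta>0$, there are $\varepsilon>0$ and $m_0$ such that the following hold whenever
$m_0\le m\le n\le\mu m$.
\begin{enumerate}
\item $\RRR^{m\times n\times p}$ has at most two typical ranks for every $p\ge(1-\varepsilon)mn$.
\item Among the integers $p$ with $(1-\varepsilon)mn\le p\le c$, those for which
$$\trank(m,n,p)=\left\{\left\lceil\frac{mnp}{m+n+p-2}\right\rceil\right\}$$
form a proportion at least $1-\delta$.
\end{enumerate}
\end{thm}

For the sizes in (2), almost every real tensor has the same rank over $\RRR$ as over $\CCC$, and the conjectured
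value of the generic rank is correct. Here the rank may exceed $p$ by a constant multiple of $mn$.
We have not tried to optimize the constants. The method does not reach sizes far from $p=mn$, such as
$n\times n\times n$, and it does not decide between one and two typical ranks when $\lceil\rho\rceil-\rho<\eta$.

As in \cite{SMS,BER}, we study a tensor through the bilinear forms which annihilate its slices.
To get rank $r$, we need $mn-r$ such forms with $r$ independent common real zeros.
For $r<c$ there are more equations than unknowns, so general forms have no zeros at all.
We therefore start from $r$ real points which span a space so small that, for every tensor, enough forms vanish at all of them.
We then deform the forms and the points together.
Checking the rank of a differential at a special configuration is the classical method for the generic rank
\cite{Strassen,Lickteig,AOP}; here the configuration is chosen so that it also gives real decompositions of all tensors in a dense set.

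The paper is arranged as follows.
Section~\ref{sec:zeros} reduces an upper bound for typical ranks to two properties of a sequence of points.
Section~\ref{sec:grids} introduces the points, which lie on grids, and the forms which vanish at them.
Section~\ref{sec:regular} verifies the two properties.
In Section~\ref{sec:upper} we choose the parameters and prove the theorems above.

\section{Zeros of bilinear maps}\label{sec:zeros}

In Sections~\ref{sec:zeros}--\ref{sec:regular} we fix integers $3\le m\le n$ and $1\le p<r\le c$, and put
$$d=m+n-2,\qquad \kappa=mn-r,\qquad e=c-r.$$
Note that $\kappa=d+e$.

\begin{notation}
\begin{enumerate}
\item A \emph{point} is a pair $x=(a,b)\in\RRR^m\times\RRR^n$.
For a set or a sequence $P$ of points, $\spn{P}$ is the span of the matrices $a\otimes b$ with $(a,b)\in P$.
We call $P$ independent, or independent modulo a subspace, if these matrices are.
\item A \emph{form} is a bilinear form on $\RRR^m\times\RRR^n$. We also regard it as a linear function on $\RRR^m\otimes\RRR^n$.
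A form can take any prescribed values on an independent set of points.
\item The letter $f$ denotes a bilinear map with $\kappa$ components.
We write $Z(f)$ for the set of its real zeros and $df_x$ for its differential at $x$.
\item $\msIII$ is the complex algebraic set of all $(f,x_1,\dots,x_r)$ with $f(x_1)=\dots=f(x_r)=0$.
In this definition and in the next one, $f$ and the $x_i$ may be complex.
\item For a sequence $P$ of $l\le r$ real points, $\msGGG(P)$ is the subset of $\msIII$ on which
$(x_1,\dots,x_l)=P$ and $x_{l+1},\dots,x_r$ are independent modulo the complex span of $\spn{P}$.
We denote the Zariski closure of $\msGGG(\emptyset)$ by $\msIII_0$.
\end{enumerate}
\end{notation}

The set $\msGGG(P)$ is a vector bundle over a nonempty Zariski open subset of an affine space, so it is irreducible.
Since $\msGGG(\emptyset)$ is open in $\msIII$, its closure $\msIII_0$ is an irreducible component of $\msIII$.

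\begin{definition}
Let $P$ be a finite sequence of zeros of $f$. We say that $f$ is \emph{regular} at $P$ if, for all vectors
$\tau(x)\in\RRR^\kappa$, $x\in P$, there are a bilinear map $g$ and tangent vectors $\dot x\in\RRR^m\times\RRR^n$ such that
\begin{equation}\label{eq:regular}
g(x)+df_x(\dot x)=\tau(x)\qquad\text{for every }x\in P.
\end{equation}
\end{definition}

Regularity passes to subsequences of $P$. It is also preserved when we add to $P$ zeros of $f$ which are independent
modulo $\spn{P}$, because the values of $g$ at the new points can be changed without changing those on $P$.

\begin{lemma}\label{lem:component}
Suppose that $f$ is regular at a sequence $P$ of $r$ real points and that $(f,P)\in\msIII_0$. Then the following hold.
\begin{enumerate}
\item Every irreducible subset of $\msIII$ which contains $(f,P)$ is contained in $\msIII_0$.
\item $f$ is a limit of real bilinear maps with $r$ independent real zeros.
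\end{enumerate}
\end{lemma}

\begin{proof}
Regularity means that the $\kappa r$ equations of $\msIII$ have independent differentials at $(f,P)$.
Hence $(f,P)$ is a nonsingular point of $\msIII$ and lies on only one component. This gives (1).
By the implicit function theorem, the real points of $\msIII$ near $(f,P)$ form a manifold of dimension $\dim\msIII_0$, contained in $\msIII_0$.
The elements of $\msIII_0$ with dependent $x_1,\dots,x_r$ form an algebraic set of smaller dimension.
Their complement is therefore dense in this manifold, which gives (2).
\end{proof}

The last step of the next proof is the description of rank by spans of rank one matrices \cite[Theorem 2.4]{Friedland}.

\begin{prop}\label{prop:dense}
Let $P$ be a sequence of $r$ real points with $\dim\spn{P}\le r-p$.
Suppose that $\msGGG(P)\subset\msIII_0$ and that some real $f$ is regular at $P$.
Then the tensors of rank at most $r$ are dense in $\RRR^{m\times n\times p}$.
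\end{prop}

\begin{proof}
Let $F$ be the vector space of real bilinear maps which vanish on $P$.
The maps regular at $P$ form a nonempty Zariski open subset of $F$.
By Lemma~\ref{lem:component} (2), each of them is a limit of real maps with $r$ independent real zeros.
Hence so is every element of $F$.

Let $T=(T_1;\dots;T_p)$ be a tensor with slices $T_i\in\RRR^m\otimes\RRR^n$.
The slices and $\spn{P}$ span a space of dimension at most $r=mn-\kappa$.
So there is $f\in F$ which has linearly independent components and annihilates the slices.
Choose $f'$ close to $f$ with $r$ independent real zeros.
The kernel of $f'$ in $\RRR^m\otimes\RRR^n$ has dimension $r$, so it is spanned by these zeros.
Project each $T_i$ orthogonally onto this kernel.
The resulting tensor has rank at most $r$, and it tends to $T$ as $f'$ tends to $f$.
\end{proof}

We shall check the condition $\msGGG(P)\subset\msIII_0$ one point at a time.

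\begin{definition}
Let $P$ be a sequence of at most $r$ real points with last point $x=(a,b)$.
We say that a real $f$ \emph{releases} $x$ if the following conditions hold.
\begin{enumerate}
\item[(R1)] $f$ vanishes on $P$ and is regular at $P$.
\item[(R2)] $f$ has a real zero $x^*$ of the form $(a^*,b)$ or $(a,b^*)$ with $\spn{x^*}\not\subset\spn{P}$.
\item[(R3)] $\dim\spn{Z(f)}>\dim\spn{P}+r-|P|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:release}
Let $P^-$ be $P$ without its last point $x$. If $\msGGG(P^-)\subset\msIII_0$ and some $f$ releases $x$, then $\msGGG(P)\subset\msIII_0$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $x^*=(a^*,b)$.
By (R2) and (R3), there is a sequence $Q$ of $r-|P|$ real zeros of $f$ such that $(x^*,Q)$ is independent modulo $\spn{P}$.
Every point $x_\theta=(a+\theta a^*,b)$ is a zero of $f$.
For $\theta\neq0$, the sequence $(x_\theta,Q)$ is independent modulo $\spn{P}$, and hence modulo $\spn{P^-}$.
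Thus $(f,P^-,x_\theta,Q)\in\msGGG(P^-)\subset\msIII_0$.
Letting $\theta\to0$, we get $(f,P,Q)\in\msIII_0$.
This element belongs to the irreducible set $\msGGG(P)$, and $f$ is regular at $(P,Q)$ by (R1).
Now apply Lemma~\ref{lem:component} (1).
\end{proof}

\section{Grids}\label{sec:grids}

Let $k\ge2$ and $D\ge1$ be integers, put $w=k+D+3$, and assume that $w<m$.
We name the coordinates of $\RRR^m$ and $\RRR^n$ as follows:
\begin{align*}
\RRR^m&:\quad a_0,\dots,a_k,\ a',\ a'',\ y_1,\dots,y_D,\ u_1,\dots,u_{m-w},\\
\RRR^n&:\quad b_0,\dots,b_k,\ b',\ b'',\ z_1,\dots,z_D,\ v_1,\dots,v_{n-w}.
\end{align*}
Let $A_0\subset\RRR^m$ and $B_0\subset\RRR^n$ be the $w$-dimensional subspaces on which the $u_i$ and the $v_j$ vanish.
Put $\xi_a=\sum_l2^{-l}y_l$ and $\xi_b=\sum_l2^{-l}z_l$.
For a polynomial $\phi(t)=\sum_i\phi_it^i$ of degree at most $k$, put $\phi[a]=\sum_i\phi_ia_i$ and $\phi[b]=\sum_i\phi_ib_i$.

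Let $C_k$ be the Chebyshev polynomial, defined by $C_k(\cos\theta)=\cos k\theta$.
The $2^D$ numbers $\xi=\sum_{l=1}^D2^{-l}\sigma_l$ with $\sigma_l=\pm1$ are distinct and lie in $(-1,1)$.
For each of them, $C_k-\xi$ has a set $Z_\xi$ of $k$ simple real roots. The sets $Z_\xi$ are disjoint.

\begin{definition}
For $\xi=\sum_l2^{-l}\sigma_l$ and $s,t\in Z_\xi$, let $x(s,t)\in A_0\times B_0$ be the point with
\begin{align*}
a_i&=s^i,& a'&=t,& a''&=\xi t,& y_l&=\sigma_l,\\
b_i&=t^i,& b'&=s,& b''&=\xi s,& z_l&=\sigma_l.
\end{align*}
For fixed $\xi$, these $k^2$ points form a \emph{grid}.
The $k$ points with a given $t$ form a \emph{row}, and the $k$ points with a given $s$ form a \emph{column}.
Rows and columns are called \emph{lines}.
We regard $s$, $t$ and $\xi$ as functions on the union of the $2^D$ grids.
\end{definition}

\begin{lemma}\label{lem:rows}
A union of at most $k$ rows, taken from any grids, is independent. The same holds for columns.
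In particular, each grid is independent.
\end{lemma}

\begin{proof}
Let $x(s_0,t_0)$ be a point of the union.
Choose polynomials $\phi$ and $\psi$ of degree less than $k$ with $\phi(t_0)=\psi(s_0)=1$, such that $\phi(t)$ vanishes on the other rows
and $\psi(s)$ vanishes at the other points of the row of $x(s_0,t_0)$.
The form $\psi[a]\phi[b]$ is $1$ at $x(s_0,t_0)$ and $0$ on the rest of the union. Columns are treated in the same way.
\end{proof}

For $1\le i\le k$, put
\begin{align*}
q_i&=a_ib_0-a_{i-1}b',& \hat q_i&=a_i\xi_b-a_{i-1}b'',\\
q'_i&=a_0b_i-a'b_{i-1},& \hat q'_i&=\xi_ab_i-a''b_{i-1}.
\end{align*}

\begin{definition}
\begin{enumerate}
\item The \emph{auxiliary forms} are the $2D+6$ forms
\begin{gather*}
q_1,\quad \hat q_1,\quad q'_1,\quad \hat q'_1,\quad C_k[a]b_0-a_0\xi_b,\quad a_0C_k[b]-\xi_ab_0,\\
y_lb_0-a_0z_l,\quad y_lz_l-a_0b_0\qquad(1\le l\le D).
\end{gather*}
\item The \emph{principal forms} are the forms $q$ in the first column of the following table.
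For each of them, the table gives a space of functions $\phi$ on the grids, called \emph{multipliers}, and a form $q^\phi$.
$$
\begin{array}{lll}
q&\phi&q^\phi\\ \hline
q_i\quad(2\le i\le k)&\alpha+\beta\xi\quad(\alpha,\beta\in\RRR)&\alpha q_i+\beta\hat q_i\\
q'_i\quad(2\le i\le k)&\alpha+\beta\xi\quad(\alpha,\beta\in\RRR)&\alpha q'_i+\beta\hat q'_i\\
u_ib_0\quad(1\le i\le m-w)&\phi(t),\ \deg\phi\le k&u_i\,\phi[b]\\
a_0v_j\quad(1\le j\le n-w)&\phi(s),\ \deg\phi\le k&\phi[a]\,v_j
\end{array}
$$
\end{enumerate}
\end{definition}

All these forms vanish on all the grids. The total number of auxiliary and principal forms is
$(2D+6)+(2k-2)+(m+n-2w)=d$.

\begin{lemma}\label{lem:diff}
Let $x$ be a point of a grid. Restrict all differentials at $x$ to the $d$-dimensional space of tangent vectors
whose $a_0$- and $b_0$-coordinates are zero.
\begin{enumerate}
\item The differentials of the auxiliary and principal forms are linearly independent.
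\item For a principal form $q$ and a multiplier $\phi$, the difference $dq^\phi-\phi(x)\,dq$ is a linear combination of differentials of auxiliary forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): After we put $a_0=b_0=1$, these $d$ forms generate the same ideal as
\begin{gather*}
z_l^2-1,\quad y_l-z_l,\quad C_k(b')-\xi_b,\quad C_k(a')-\xi_a,\\
a_i-(b')^i,\quad b_i-(a')^i,\quad b''-b'\xi_b,\quad a''-a'\xi_a,\quad u_i,\quad v_j.
\end{gather*}
This system is triangular. Its Jacobian matrix at $x$ is nonsingular, since $z^2-1$ and $C_k-\xi$ have simple roots.

(2): For $u_ib_0$ and $a_0v_j$ the difference is zero, because $u_i=v_j=0$ at $x$.
For $q_i$, we have
$$d\hat q_i-\xi\,dq_i=s^{i-1}(s\,d\xi_b+\xi\,db'-db'')=s^{i-1}(d\hat q_1-\xi\,dq_1).$$
The case of $q'_i$ is symmetric.
\end{proof}

\section{Regular bilinear maps}\label{sec:regular}

Throughout this section we assume that $k$, $D$ and $w=k+D+3$ satisfy
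\begin{gather}
w^2\le r-p,\label{eq:A1}\\
r/k^2+2\le 2^D,\label{eq:A2}\\
(r+2k)e\le k^2(\kappa-2D-8),\label{eq:A3}\\
2e\le k,\qquad 2w^2\le3k^2,\qquad 3w\le m.\label{eq:A4}
\end{gather}
It follows from \eqref{eq:A4} that
\begin{equation}\label{eq:room}
e\le m-w-1\qquad\text{and}\qquad\kappa\le2(m+n-2w-1).
\end{equation}

Number the grids $G_0,G_1,\dots$ in any order. We make a list of $r$ points.
First list the points of $G_0$.
Next list the rows of $G_1,G_2,\dots$, one row after another, until $\lfloor k(m-D-5)/e\rfloor$ rows have been listed.
Then pass to the first unused grid and continue in the same way with columns.
Stop as soon as $r$ points have been listed. If $e=0$, use rows only.
Denote the resulting sequence by $P_r$, and its first $l$ terms by $P_l$.

Suppose that $e>0$. With $\lfloor k(n-D-5)/e\rfloor$ columns, the list would contain at least
$$k^2+\frac{k^2(m+n-2D-10)}{e}-2k=\frac{k^2(\kappa-2D-8)}{e}-2k$$
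points, and this is at least $r$ by \eqref{eq:A3}.
So at most $\lfloor k(n-D-5)/e\rfloor$ columns are used.
For any $e$, all but at most two of the grids in use are listed completely, so there are enough grids by \eqref{eq:A2}.

Let $k^2<l\le r$. The set $P_l\setminus G_0$ meets a certain number $\Lambda$ of the listed lines, which we call the \emph{active} lines.
They are disjoint, and all but the last are contained in $P_l$. Hence
\begin{equation}\label{eq:lines}
l>k^2+k(\Lambda-1).
\end{equation}

\begin{lemma}\label{lem:schedule}
Call a pair $(\ell,\nu)$, where $\ell$ is an active line and $1\le\nu\le e$, a \emph{task}.
The tasks can be assigned to the principal forms in such a way that the following hold.
\begin{enumerate}
\item A form $q_i$ or $q'_i$ has either no task, or $k$ tasks with a common $\nu$ whose lines make up a grid.
\item A form $u_ib_0$ has at most $k$ tasks, and their lines are distinct rows.
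A form $a_0v_j$ has at most $k$ tasks, and their lines are distinct columns.
\item The forms $u_{m-w}b_0$ and $a_0v_{n-w}$ have no task.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign the tasks on rows; those on columns are treated in the same way.
There are at most $k(m-D-5)=k(k-1)+k(m-w-1)$ of them.
Consider the pairs $(G,\nu)$ in which all rows of the grid $G$ are active.
Give one such pair, with its $k$ tasks, to each of $q_2,\dots,q_k$ as long as any pair remains.
If all these $k-1$ forms receive a pair, then at most $k(m-w-1)$ tasks remain.
Otherwise the remaining tasks lie in one grid, so there are at most $ke\le k(m-w-1)$ of them.

Arrange the remaining tasks row by row, and deal them cyclically to the forms $u_1b_0,\dots,u_{m-w-1}b_0$.
Each form receives at most $k$ tasks.
No form receives two tasks on one row, since $e\le m-w-1$.
\end{proof}

\begin{prop}\label{prop:regular}
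For $k^2<l\le r$, there is a real $f$ which satisfies {\rm(R1)} and {\rm(R2)} for $P_l$.
If $\Lambda>k$, it also satisfies {\rm(R3)}.
\end{prop}

\begin{proof}
We assume that the last point $x$ of $P_l$ is listed in a row. The case of a column is symmetric.
Assign the tasks as in Lemma~\ref{lem:schedule}.
For $q=u_{m-w}b_0$, let $S_q$ be the row of $x$.
For any other principal form $q$, let $S_q$ be the union of the lines of its tasks.
Each $S_q$ is disjoint from $G_0$, and is independent by Lemma~\ref{lem:rows}.

For each principal form $q$, choose a multiplier $\phi_q$ whose set of zeros on the grids is exactly $S_q$.
We can take $1$, a function $\xi-\alpha$, or a product of at most $k$ linear polynomials in $t$ or in $s$.
Next, for $1\le\nu\le e$, we choose a multiplier $\psi_{q,\nu}$.
If $q$ has no task with index $\nu$, it is zero.
Otherwise it is $1$ on each line $\ell$ for which $(\ell,\nu)$ is a task of $q$, and $0$ on the rest of $S_q$.
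The constant $1$ or an interpolation polynomial has this property.
Let $f$ be the bilinear map whose components are
\begin{enumerate}
\item[(a)] the auxiliary forms,
\item[(b)] the forms $q^{\phi_q}$, where $q$ is principal, and
\item[(c)] the forms $\sum_q q^{\psi_{q,\nu}}$, where $1\le\nu\le e$.
\end{enumerate}
There are $d+e=\kappa$ components, and they vanish on $P_l$.

(R1): We solve \eqref{eq:regular}.
By Lemma~\ref{lem:diff} (1), at each $x'\in P_l$ we may prescribe the numbers $\omega_q(x')=dq(\dot x')$ arbitrarily,
for all auxiliary and principal forms $q$.
We first solve the equations for the components (a), by taking the corresponding components of $g$ to be zero and choosing $\omega_q$ for auxiliary $q$.
By Lemma~\ref{lem:diff} (2), the remaining equations then take the form
\begin{align}
g_q(x')+\phi_q(x')\,\omega_q(x')&=\tau_q(x'),\label{eq:b}\\
g_\nu(x')+\sum_q\psi_{q,\nu}(x')\,\omega_q(x')&=\tau_\nu(x'),\label{eq:c}
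\end{align}
where $q$ is principal, the right-hand sides are known, and $g_q$, $g_\nu$ are unknown forms.

Since $S_q$ is independent, we can choose $g_q$ equal to $\tau_q$ on $S_q\cap P_l$.
Then \eqref{eq:b} determines $\omega_q$ outside $S_q$, and imposes no condition on $\omega_q$ on $S_q$.
In particular, every $\omega_q$ is now known on $G_0$.
Since $G_0$ is independent, we can choose $g_\nu$ so that \eqref{eq:c} holds on $G_0$.
Finally, let $x'\in P_l\setminus G_0$ lie on the active line $\ell$.
The tasks $(\ell,1),\dots,(\ell,e)$ belong to distinct forms $q(1),\dots,q(e)$.
Among the numbers $\omega_q(x')$ which are still undetermined, only $\omega_{q(\nu)}(x')$ occurs in the $\nu$th equation \eqref{eq:c},
and its coefficient is $1$. Thus all the equations can be solved.

(R2): Write $x=(a,b)$, and let $a^*$ be the coordinate vector of $u_{m-w}$.
The only component of $f$ which involves $u_{m-w}$ is $u_{m-w}\phi_q[b]$ with $q=u_{m-w}b_0$, and $\phi_q$ vanishes at $x$.
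Hence $(a^*,b)$ is a zero of $f$. Moreover, $a^*\otimes b$ does not lie in $A_0\otimes B_0$, which contains $\spn{P_l}$.

(R3): No component of $f$ contains a term $u_iv_j$.
So the coordinate vectors of $u_i$ and $v_j$ form a zero of $f$, for all $i$ and $j$.
The coordinate vector of $u_i$ also forms a zero with every vector of $B_0$ killed by the linear functions
$\phi_q[b]$ and $\psi_{q,\nu}[b]$, where $q=u_ib_0$.
The number of nonzero functions among these is at most one more than the number of tasks of $q$.
The same applies to $v_j$ and $A_0$. As there are $e\Lambda$ tasks in all, we obtain
$$\dim\spn{Z(f)}\ge\dim\spn{P_l}+mn-w^2-(m+n-2w)-e\Lambda.$$
Now $\kappa-(m+n-2w)\ge2w-2\ge k$. If $\Lambda>k$, then \eqref{eq:lines} and \eqref{eq:A4} give
$$\dim\spn{Z(f)}-\dim\spn{P_l}-(r-l)>k^2-w^2+(k-e)\Lambda\ge\tfrac32k^2-w^2\ge0.\qedhere$$
\end{proof}

For a small number of active lines we use a simpler map.

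\begin{lemma}\label{lem:small}
Suppose that $\Lambda\le k$ and that $P_l$ is not independent. Then some $f$ releases the last point of $P_l$.
\end{lemma}

\begin{proof}
Since $e\le m-D-5$, the first $k$ listed lines are rows of $G_1$. Hence $P_l\subset G_0\cup G_1$.
Let $\xi_0$ and $\xi_1$ be the values of $\xi$ on $G_0$ and $G_1$.
By \eqref{eq:room}, we can take as the components of $f$ any $\kappa$ of the forms
$$u_i(\xi_b-\xi_\gamma b_0),\qquad(\xi_a-\xi_\gamma a_0)v_j\qquad(i<m-w,\ j\le n-w,\ \gamma=0,1).$$
The differential of $u_i(\xi_b-\xi_\gamma b_0)$ is zero on $G_\gamma$, and is a nonzero multiple of $du_i$ on $G_{1-\gamma}$.
We solve the corresponding equation \eqref{eq:regular} on the independent set $G_\gamma$ by the choice of $g$,
and on $G_{1-\gamma}$ by the choice of the $u_i$-coordinate of $\dot x$.
No unknown is used twice, and the forms with $v_j$ are treated in the same way. This proves (R1).

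Condition (R2) holds with the coordinate vector of $u_{m-w}$ as $a^*$, since this coordinate does not occur in $f$.
Finally, $Z(f)$ contains $A_0\times B_0$, all pairs of coordinate vectors of $u_i$ and $v_j$,
and the pairs formed by the coordinate vector of $u_i$ or $v_j$ and a vector of $B_0$ or $A_0$ killed by its coefficients in $f$.
These zeros span a space of dimension $mn-\kappa=r$. As $\dim\spn{P_l}<l$, condition (R3) follows.
\end{proof}

\begin{thm}\label{thm:dense}
If there are integers $k\ge2$ and $D\ge1$ which satisfy \eqref{eq:A1}--\eqref{eq:A4}, then
the tensors of rank at most $r$ are dense in $\RRR^{m\times n\times p}$.
\end{thm}

\begin{proof}
We show that $\msGGG(P_l)\subset\msIII_0$ for $k^2\le l\le r$, by induction on $l$.
If $P_l$ is independent, then $\msGGG(P_l)\subset\msGGG(\emptyset)$. This includes the case $l=k^2$.
Otherwise the last point of $P_l$ is released by some $f$, by Proposition~\ref{prop:regular} or Lemma~\ref{lem:small},
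and Lemma~\ref{lem:release} gives the induction step.

By Proposition~\ref{prop:regular}, some real $f$ is regular at $P_r$.
Also $\dim\spn{P_r}\le\dim(A_0\otimes B_0)=w^2\le r-p$. The result follows from Proposition~\ref{prop:dense}.
\end{proof}

\section{Upper bound for typical ranks}\label{sec:upper}

We keep the notation $d=m+n-2$. Since $mn=c+d$, we have
\begin{equation}\label{eq:rho}
c-\rho=\frac{d(c-p)}{d+p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main0}]
The tensors of rank at most $r$ form a semi-algebraic set of dimension at most $r(m+n+p-2)$.
Hence every typical rank is at least $\lceil\rho\rceil$.
Put $r=\lceil\rho+\eta\rceil$. It remains to show that the tensors of rank at most $r$ are dense.

By \cite[Theorem 8.1]{SMS}, the typical ranks of $\RRR^{m\times n\times c}$ are at most $c+1$.
So the tensors of rank at most $c+1$ are dense in $\RRR^{m\times n\times c}$, and by deleting slices we get the same for $\RRR^{m\times n\times p}$.
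We may therefore assume that $r\le c$. Put $\kappa=mn-r$ and $e=c-r$ as before.

Let $\lambda=\log_2(4n/\sqrt h)$. Then $\lambda\ge2$, and $\eta\le1$ gives $\sqrt h\le m/400$.
In particular, $d+p=mn+1-h\ge mn/2$. By \eqref{eq:rho},
\begin{equation}\label{eq:e}
e\le c-\rho\le\frac{4h}{m}\le\frac{\sqrt h}{100}.
\end{equation}
Thus $\kappa\le3n$. Moreover,
\begin{equation}\label{eq:slack}
\kappa(r-p)-re=r(d+p)-mnp=(r-\rho)(d+p)\ge100\,n\lambda\sqrt h.
\end{equation}
Since $r-p=h-1-e<h$, it follows that $\lambda<0.03\sqrt h$.
Hence $\sqrt h>66$, and \eqref{eq:e} gives $r-p\ge0.81h$.

Put
$$D=\lceil2\lambda\rceil,\qquad w=\lfloor\sqrt{r-p}\rfloor,\qquad k=w-D-3.$$
Then $D+4\le4.5\lambda\le0.135\sqrt h$, and so
$$\tfrac34\sqrt h\le\sqrt{r-p}-4.5\lambda\le k\le w\le\sqrt h.$$
Condition \eqref{eq:A1} is clear. Condition \eqref{eq:A2} follows from
$$r/k^2+2\le2n^2/h+2\le16n^2/h=2^{2\lambda}.$$
Condition \eqref{eq:A4} follows from \eqref{eq:e}, $w/k\le1.18$ and $\sqrt h\le m/400$.
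Finally, $k^2\ge r-p-9\lambda\sqrt h$, and therefore
\begin{align*}
k^2(\kappa-2D-8)-2ke&\ge\kappa(r-p)-27n\lambda\sqrt h-9\lambda h-2e\sqrt h\\
&\ge\kappa(r-p)-37n\lambda\sqrt h.
\end{align*}
This is at least $re$ by \eqref{eq:slack}, which proves \eqref{eq:A3}.
Theorem~\ref{thm:dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Choose $0<\varepsilon<1$ so small that
$$\eta_0=200\sqrt{\varepsilon\mu}\,\log_2\bigl(4\sqrt{\mu/\varepsilon}\bigr)\le\min\{1,\delta/10\}.$$
Let $H$ be the number of integers $p$ with $(1-\varepsilon)mn\le p\le c$. Then $H\le\varepsilon mn$.
If $m_0$ is large, then also $H\ge m$ and $\eta_0m\ge1$.
The function $x\log_2(4n/x)$ is increasing for $0<x\le n$.
Hence $\eta\le\eta_0$ for all these $p$, and Theorem~\ref{thm:main0} applies to them.
This proves (1) for $p\le c$. For $p>c$ it is contained in \cite[Theorem 1.2]{SMS}.

By \eqref{eq:e}, the integer $\lceil\rho\rceil$ takes at most $4H/m+1$ values for these $p$.
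When $p<c$ is increased by one, $\rho$ increases by
$$\frac{mnd}{(d+p)(d+p+1)}\ge\frac d{mn}\ge\frac1m.$$
Thus the number of $p$ with $\lceil\rho\rceil-\rho<\eta_0$ is at most
$$(4H/m+1)(\eta_0m+1)\le10\eta_0H\le\delta H.$$
For every other $p$, the only typical rank is $\lceil\rho\rceil$ by Theorem~\ref{thm:main0} (2).
\end{proof}

We end with an explicit family, in which the typical rank descends from $c$ one step at a time.

\begin{cor}
Let $i\ge0$ be an integer and $0<\beta<1$. Put $p=(n-1)^2+1-\lfloor(i+\beta)n/2\rfloor$.
For all sufficiently large $n$,
$$\trank(n,n,p)=\{(n-1)^2+1-i\}.$$
\end{cor}

\begin{proof}
As $n\to\infty$, we have $\eta\to0$, and $c-\rho\to i+\beta$ by \eqref{eq:rho}.
Hence $\lceil\rho\rceil=c-i$ and $\lceil\rho\rceil-\rho\ge\eta$ for large $n$. Apply Theorem~\ref{thm:main0} (2).
\end{proof}

\end{document}
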